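\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R^n\setminus\{0\}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Fundamental solutions via the Harnack inequality]{Fundamental solutions of fully nonlinear elliptic equations via the Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armstrong, Sirakov and Smart on the existence, uniqueness and homogeneity of the fundamental solution of
\begin{equation*}
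F(D^2u)=0 \quad\mbox{in } \R^n\setminus\{0\},
\end{equation*}
where $F$ is any uniformly elliptic, positively homogeneous operator. Uniqueness is proved first, by a connectedness argument. Existence follows by solving Dirichlet problems in annuli, and homogeneity is a consequence of uniqueness. No fixed point theorem or blow-up analysis is needed, and one construction covers positive, zero and negative scaling exponents. We also recover the accompanying Liouville theorem and the classification of singularities at the origin and at infinity.
\end{abstract}

\maketitle

\section{Introduction and main results}

It has been known since the work of B\^ocher that the Newtonian potential can be characterized without any mention of the Dirac mass.

\begin{thm}[B\^ocher \cite{Bo}]
Let $n\ge2$, and let $u$ be harmonic in $\Rp$. If $u$ is bounded on one side near the origin and on one side near infinity, then for some $a,b\in\R$ we have $u=a|x|^{2-n}+b$ if $n\ge3$, and $u=a\log|x|+b$ if $n=2$.
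\end{thm}

Armstrong, Sirakov and Smart \cite{ASS} extended this result to viscosity solutions of the fully nonlinear equation
\begin{equation}\label{eq:main}
F(D^2u)=0.
\end{equation}
The purpose of the present article is to give a simpler proof of their theorem.

Isolated singularities had been studied earlier by Gilbarg and Serrin \cite{GS} for linear equations, by Serrin \cite{Se} and by Kichenassamy and V\'eron \cite{KV} for quasilinear equations, and by Labutin \cite{La} for rotationally invariant $F$. In the last case the fundamental solution is an explicit radial function. For a general $F$, neither the fundamental solution nor its degree of homogeneity is known in advance.

Our hypotheses are those of \cite{ASS}. Throughout, $n\ge2$, $B_r$ is the open ball of radius $r$ about the origin, and $F$ is a real function on the symmetric $n\times n$ matrices such that, for some $0<\lambda\le\Lambda$ and every $M$,
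\begin{itemize}
\item[(H1)] $\lambda\trace N\le F(M-N)-F(M)\le\Lambda\trace N$ whenever $N\ge0$;
\item[(H2)] $F(tM)=tF(M)$ whenever $t\ge0$.
\end{itemize}
The main theorem is the following.

\begin{thm}[{\cite[Theorem 3]{ASS}}]\label{thm:main}
The nonconstant solutions of \eqref{eq:main} in $\Rp$ which are bounded below in $B_1\setminus\{0\}$ and bounded above in $\R^n\setminus B_1$ form a nonempty family $\{a\Phi+b: a>0,\ b\in\R\}$. Here $\Phi\in C^{1,\gamma}_{\mathrm{loc}}(\Rp)$, and there is a number $\alpha^*=\alpha^*(F)>-1$, determined by $F$, such that a suitable choice of $\Phi$ satisfies
\begin{equation}\label{eq:scale}
\begin{cases}
\Phi(tx)=\Phi(x)-\log t & \mbox{if } \alpha^*=0,\\
\Phi(tx)=t^{-\alpha^*}\Phi(x)\ \mbox{ and }\ \alpha^*\Phi(x)>0 & \mbox{if } \alpha^*\ne0,
\end{cases}
\end{equation}
for all $x\ne0$ and $t>0$.
\end{thm}

In the terminology of \cite{ASS}, $\alpha^*$ is the \emph{scaling exponent} and $\Phi$ is the \emph{upward-pointing fundamental solution}. We fix any $\Phi$ satisfying \eqref{eq:scale}. The dual operator $\tilde F(M):=-F(-M)$ also satisfies (H1) and (H2), and we write $\tilde\alpha^*$ and $\tilde\Phi$ for its scaling exponent and fundamental solution. Together with Theorem~\ref{thm:main} we obtain the nonlinear form of B\^ocher's theorem.

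\begin{thm}[{\cite[Theorem 4]{ASS}}]\label{thm:liouville}
Let $u$ solve \eqref{eq:main} in $\Rp$. If $u$ is bounded on one side near the origin and on one side near infinity, then $u$ is one of the functions $b$, $a\Phi+b$, $-a\tilde\Phi+b$, with $a>0$ and $b\in\R$.
\end{thm}

The proof in \cite{ASS} is modeled on the theory of principal eigenvalues. It defines $\alpha^*$ as a supremum over homogeneous supersolutions, and builds $\Phi$ by three separate arguments according to the sign of $\alpha^*$. Two of these rest on the Leray--Schauder alternative. Uniqueness comes last, after the singularities at zero and at infinity have been classified by a blow-up analysis. The combination of an extremal exponent with a continuation theorem reappears in later work on cones \cite{ASS2,BQ}, and we know of no other proof of Theorem~\ref{thm:main} in the literature.

We proceed in the opposite order. Let $u$ and $v$ be two solutions, each having a larger limit at zero than at infinity. The Harnack inequality implies that
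\begin{equation*}
r\mapsto\min_{\partial B_r}\big((1-\theta)u-\theta v\big)
\end{equation*}
is monotone for every $\theta\in[0,1]$. This function is nonincreasing for $\theta=0$ and nondecreasing for $\theta=1$, so it is constant for some $\theta$. The strong maximum principle then gives $u=av+b$. Since homogeneity plays no part in this argument, we need not build it into the construction of a solution, and a limit of solutions in annuli will do. The exponent appears only at the end, when uniqueness is applied to $u(x)$ and $u(tx)$.

The two classification theorems of \cite{ASS} are thus not needed for Theorems~\ref{thm:main} and~\ref{thm:liouville}. They cost only two more lemmas, so we prove them as well.

\begin{thm}[{\cite[Theorem 5]{ASS}}]\label{thm:zero}
Let $u$ solve \eqref{eq:main} in $B_1\setminus\{0\}$ and be bounded on one side near the origin. Then $u(0):=\lim_{x\to0}u(x)$ exists in $[-\infty,\infty]$, and exactly one of the following holds, where $a$ denotes some positive number:
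\begin{itemize}
\item[(i)] $u$ extends to a continuous solution of \eqref{eq:main} in $B_1$;
\item[(ii)] $\alpha^*\ge0$, and $u-a\Phi$ is bounded in $B_{1/2}\setminus\{0\}$;
\item[(iii)] $\tilde\alpha^*\ge0$, and $u+a\tilde\Phi$ is bounded in $B_{1/2}\setminus\{0\}$;
\item[(iv)] $\alpha^*<0$, $u(0)$ is finite, and $(u-u(0))/\Phi\to a$ as $x\to0$;
\item[(v)] $\tilde\alpha^*<0$, $u(0)$ is finite, and $(u-u(0))/\tilde\Phi\to -a$ as $x\to0$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 6]{ASS}}]\label{thm:infinity}
Let $u$ solve \eqref{eq:main} in $\R^n\setminus\bar B_1$ and be bounded on one side. Then $u(\infty):=\lim_{|x|\to\infty}u(x)$ exists in $[-\infty,\infty]$, and exactly one of the following holds, where $a$ denotes some positive number:
\begin{itemize}
\item[(i)] $\min_{\partial B_r}u\le u(\infty)\le\max_{\partial B_r}u$ for every $r>1$;
\item[(ii)] $\alpha^*>0$, $u(\infty)$ is finite, and $(u-u(\infty))/\Phi\to a$ as $|x|\to\infty$;
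\item[(iii)] $\tilde\alpha^*>0$, $u(\infty)$ is finite, and $(u-u(\infty))/\tilde\Phi\to-a$ as $|x|\to\infty$;
\item[(iv)] $\alpha^*\le0$, and $u-a\Phi$ is bounded in $\R^n\setminus B_2$;
\item[(v)] $\tilde\alpha^*\le0$, and $u+a\tilde\Phi$ is bounded in $\R^n\setminus B_2$.
\end{itemize}
\end{thm}

Several of our ingredients are classical. Obtaining limits from the Harnack inequality on spheres goes back to \cite{GS}, and is also done in \cite{ASS}. The version for quotients, Lemma~\ref{lem:ratio} below, is the analogue of a theorem of Pinchover \cite{Pi} for linear equations. He, and later Fraas and Pinchover \cite{FP}, used such limits to prove the uniqueness of positive solutions of minimal growth. Our exhaustion resembles the construction of Green functions by Li and Tam \cite{LT}. Tolksdorf \cite{To} obtained homogeneous $p$-harmonic functions in cones as limits of normalized solutions. Deducing homogeneity from uniqueness is also a familiar device, used recently by Garofalo \cite{Ga}. Our contribution is the connectedness argument of Lemma~\ref{lem:unique}, which requires no sign, growth rate or flux, and the observation that it reduces all of Theorem~\ref{thm:main} to these classical steps.

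Section~\ref{sec:prelim} lists the standard facts that we quote. Section~\ref{sec:fund} contains the whole proof of Theorems~\ref{thm:main} and~\ref{thm:liouville}, and Section~\ref{sec:sing} that of Theorems~\ref{thm:zero} and~\ref{thm:infinity}. No result of \cite{ASS} is used.

\section{Preliminaries}\label{sec:prelim}

A continuous function $u$ is a \emph{subsolution} of \eqref{eq:main} if $F(D^2\varphi(x_0))\le0$ whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x_0$. Supersolutions are defined symmetrically, and a \emph{solution} is both. If $u$ is a solution, then by (H2) so is $x\mapsto au(tx)+b$ for $a\ge0$, $t>0$ and $b\in\R$, while $-u$ is a solution for $\tilde F$.

For a connected open set $\Omega\subseteq\R^n$, we let
\begin{equation*}
\cD(\Omega):=\{u-v : u \mbox{ and } v \mbox{ are solutions of \eqref{eq:main} in }\Omega\},
\end{equation*}
and we omit $\Omega$ when it is clear from the context. If $u,v$ are solutions, then $au-bv+c\in\cD$ for all $a,b\ge0$ and $c\in\R$. We quote three facts from the general theory.

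\begin{itemize}
\item \emph{Harnack inequality} (\cite[Theorems 4.3 and 5.3]{CC}). If $w\in\cD(\Omega)$ is nonnegative and $K\subset\Omega$ is compact, then $\max_K w\le C\min_K w$, where $C=C(n,\lambda,\Lambda,K,\Omega)$.

\item \emph{Regularity and compactness} (\cite[Corollary 5.7 and Proposition 2.9]{CC}). Solutions are of class $C^{1,\gamma}_{\mathrm{loc}}$ for some $\gamma=\gamma(n,\lambda,\Lambda)\in(0,1)$. A locally uniformly bounded sequence of solutions has a subsequence converging locally uniformly to a solution.

\item \emph{Dirichlet problem} (Perron's method; see \cite[Section 4]{CIL} and \cite{CKLS}). If $A=\{r<|x|<R\}$ with $0<r<R<\infty$ and $g\in C(\partial A)$, then some $u\in C(\bar A)$ solves \eqref{eq:main} in $A$ and equals $g$ on $\partial A$.
\end{itemize}

Annuli are connected because $n\ge2$. By scaling, there is therefore a constant $H=H(n,\lambda,\Lambda)$ such that
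\begin{equation}\label{eq:harnack}
\max_{\partial B_r}w\le H\min_{\partial B_r}w\quad\mbox{whenever } 0\le w\in\cD(B_{2r}\setminus\bar B_{r/2}).
\end{equation}
The Harnack inequality also contains the \emph{strong maximum principle}: a function $w\in\cD(\Omega)$ which attains its infimum or supremum in $\Omega$ is constant. This yields the \emph{maximum principle}: in an annulus $\{r<|x|<R\}$, $w$ lies between its least and greatest boundary values. We allow $r=0$ or $R=\infty$ when $w$ has a limit there, finite or not, which then serves as the boundary value.

The letter $\zeta$ stands for either $0$ or $\infty$. ``Near $\zeta$'' means in a punctured ball about the origin or outside a ball, respectively. We write $w(\zeta)$ for the limit of $w$ at $\zeta$ when it exists in $[-\infty,\infty]$, and we set
\begin{equation*}
m_w(r):=\min_{\partial B_r}w,\qquad M_w(r):=\max_{\partial B_r}w.
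\end{equation*}

\section{Existence and uniqueness of fundamental solutions}\label{sec:fund}

Let $\cU=\cU(F)$ be the set of solutions $u$ of \eqref{eq:main} in $\Rp$ whose limits $u(0)$ and $u(\infty)$ exist and satisfy
\begin{equation*}
+\infty\ge u(0)>u(\infty)\ge-\infty.
\end{equation*}
Theorems~\ref{thm:main} and~\ref{thm:liouville} will follow at once from a description of this set.

\begin{prop}\label{prop:U}
We have $\cU=\{a\Phi+b:a>0,\ b\in\R\}$ for a function $\Phi$ which satisfies \eqref{eq:scale}, with an exponent $\alpha^*>-1$ determined by $F$.
\end{prop}

The first lemma supplies all the limits that we need.

\begin{lem}\label{lem:ratio}
Let $u$ and $v$ be solutions near $\zeta$, both positive or both negative. Then $u/v$ has a limit in $[0,\infty]$ at $\zeta$. In particular, a solution which is bounded on one side near $\zeta$ has a limit in $[-\infty,\infty]$ at $\zeta$.
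\end{lem}

\begin{proof}
Passing to $-u$, $-v$ and $\tilde F$ if necessary, we assume $u,v>0$. Let $\ell:=\liminf_{x\to\zeta}u/v$. We may suppose that $\ell<\infty$. Given $\ep>0$, put $a:=\max\{\ell-\ep,0\}$. The function $w:=u-av\in\cD$ is positive near $\zeta$, and $w(x_k)\le2\ep v(x_k)$ along some sequence $x_k\to\zeta$. For large $k$, we apply \eqref{eq:harnack} to $w$ and to $v$ and find
\begin{equation*}
w(x)\le Hw(x_k)\le2\ep Hv(x_k)\le2\ep H^2v(x)\quad\mbox{for } |x|=|x_k|.
\end{equation*}
Thus $u-(a+2\ep H^2)v\in\cD$ is nonpositive on these spheres. By the maximum principle it is nonpositive between them, and hence near $\zeta$. Therefore $\limsup_{x\to\zeta}u/v\le\ell+2\ep H^2$, and we let $\ep\to0$.

For the last assertion, add a constant to $u$ and take $v\equiv1$ or $v\equiv-1$.
\end{proof}

\begin{lem}\label{lem:monotone}
Suppose that $w\in\cD(\Rp)$ has limits at $0$ and $\infty$. Then $m_w$ is nonincreasing if $w(0)\ge w(\infty)$, and nondecreasing if $w(0)\le w(\infty)$. If $w(0)=w(\infty)$, then $w$ is constant.
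\end{lem}

\begin{proof}
By the maximum principle, $w$ lies between $w(0)$ and $w(\infty)$. This proves the last claim. Let $r<R$. If $w(0)\ge w(\infty)$, the maximum principle in $B_R\setminus\{0\}$ gives $m_w(r)\ge\min\{w(0),m_w(R)\}=m_w(R)$. If $w(0)\le w(\infty)$, the maximum principle outside $B_r$ gives $m_w(R)\ge\min\{m_w(r),w(\infty)\}=m_w(r)$.
\end{proof}

We come to the main step.

\begin{lem}\label{lem:unique}
If $u,v\in\cU$, then $u=av+b$ for some $a>0$ and $b\in\R$.
\end{lem}

\begin{proof}
For $\theta\in[0,1]$ let $w_\theta:=(1-\theta)u-\theta v\in\cD$, and define
\begin{equation*}
I^-:=\{\theta: m_{w_\theta}\mbox{ is nonincreasing}\},\qquad I^+:=\{\theta: m_{w_\theta}\mbox{ is nondecreasing}\}.
\end{equation*}
Both sets are closed, because $\theta\mapsto m_{w_\theta}(r)$ is continuous for each $r$. By Lemma~\ref{lem:monotone}, $0\in I^-$ and $1\in I^+$.

For each $\zeta\in\{0,\infty\}$, the limit $w_\theta(\zeta)$ exists for all but at most one $\theta\in(0,1)$. This is clear unless $u(\zeta)=v(\zeta)=\pm\infty$. In that case $u/v$ has a limit $\ell\in[0,\infty]$ at $\zeta$ by Lemma~\ref{lem:ratio}, and
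\begin{equation*}
w_\theta=(1-\theta)\,v\left(\frac uv-\frac{\theta}{1-\theta}\right)
\end{equation*}
tends to $+\infty$ or to $-\infty$ provided that $\theta/(1-\theta)\ne\ell$.

By Lemma~\ref{lem:monotone}, the set $I^-\cup I^+$ therefore omits at most two points of $[0,1]$. Being closed, it omits none. As $[0,1]$ is connected, there exists $\theta\in I^-\cap I^+$. For this $\theta$ the function $m_{w_\theta}$ is constant, so $w_\theta$ attains its infimum over $\Rp$. By the strong maximum principle, $w_\theta$ is constant. Finally, $0<\theta<1$ since neither $u$ nor $v$ is constant.
\end{proof}

\begin{lem}\label{lem:exist}
The set $\cU$ is not empty.
\end{lem}

\begin{proof}
For $k\ge3$, let $u_k$ solve \eqref{eq:main} in $A_k:=\{1/k<|x|<k\}$, with $u_k=1$ on $\partial B_{1/k}$ and $u_k=0$ on $\partial B_k$. The strong maximum principle gives first $0<u_k<1$ in $A_k$, and then, for $1/k<r<k$,
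\begin{equation}\label{eq:uk}
u_k>m_{u_k}(r)\ \mbox{ in } A_k\cap B_r,\qquad u_k<M_{u_k}(r)\ \mbox{ in } A_k\setminus\bar B_r.
\end{equation}
In particular $m_{u_k}$ is decreasing and $M_{u_k}(1/2)>m_{u_k}(2)$. Set
\begin{equation*}
v_k:=\frac{u_k-m_{u_k}(2)}{M_{u_k}(1/2)-m_{u_k}(2)}.
\end{equation*}
By \eqref{eq:uk}, these solutions satisfy
\begin{equation}\label{eq:vk}
v_k\ge0\ \mbox{ in } A_k\cap B_2,\qquad 1-v_k\ge0\ \mbox{ in } A_k\setminus\bar B_{1/2},
\end{equation}
and so $0\le v_k\le1$ on $\partial B_1$. Let $R>2$ and $k>2R$. The Harnack inequality in $\{1/(2R)<|x|<2\}$ and in $\{1/2<|x|<2R\}$ shows that
\begin{equation*}
0\le v_k\le C_R\ \mbox{ for } 1/R\le|x|\le1,\qquad 0\le1-v_k\le C_R\ \mbox{ for } 1\le|x|\le R,
\end{equation*}
with $C_R$ independent of $k$. Hence a subsequence of $(v_k)$ converges locally uniformly to a solution $v$ in $\Rp$.

We have $m_v(2)=0$ and $M_v(1/2)=1$, so $v$ is not constant. By \eqref{eq:vk} and Lemma~\ref{lem:ratio}, the limits $v(0)$ and $v(\infty)$ exist. Since $m_v$ is nonincreasing, $v(0)\ge v(\infty)$, and Lemma~\ref{lem:monotone} excludes equality. Thus $v\in\cU$.
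\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:U}]
Fix $u\in\cU$. By Lemma~\ref{lem:unique}, $\cU=\{au+b:a>0,\ b\in\R\}$. Since $\cU$ is invariant under dilations, for each $t>0$ there are $a(t)>0$ and $b(t)\in\R$ such that
\begin{equation*}
u(tx)=a(t)u(x)+b(t)\quad\mbox{for all } x\ne0.
\end{equation*}
Evaluating at two points where $u$ takes different values, we see that $a$ and $b$ are uniquely determined and continuous. Composing two dilations then gives
\begin{equation}\label{eq:group}
a(st)=a(s)a(t),\qquad b(st)=a(s)b(t)+b(s).
\end{equation}
Hence $a(t)=t^{-\alpha^*}$ for some $\alpha^*\in\R$. Multiplying $u$ by a positive number or adding a constant does not change $a(t)$, so $\alpha^*$ depends only on $F$.

If $\alpha^*=0$, then \eqref{eq:group} gives $b(t)=-c\log t$. We have $c>0$ because $u(0)>u(\infty)$, and $\Phi:=u/c$ satisfies \eqref{eq:scale}.

If $\alpha^*\ne0$, then $a(2)\ne1$, and by adding a constant to $u$ we arrange that $b(2)=0$. Using \eqref{eq:group} in both orders, we get $a(2)b(t)=b(2t)=b(t)$, so $b\equiv0$. Thus $\Phi:=u$ satisfies $\Phi(tx)=t^{-\alpha^*}\Phi(x)$. For each $x\neq0$, this expression has a larger limit as $t\to0$ than as $t\to\infty$, which forces $\alpha^*\Phi(x)>0$.

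Finally, suppose that $\alpha^*\le-1$. Let $x_0$ maximize $\Phi$ on $\partial B_1$. By homogeneity, $\varphi(x):=\Phi(x_0)|x|^{-\alpha^*}$ touches $\Phi$ from above at $x_0$, so $F(D^2\varphi(x_0))\le0$. But $\Phi(x_0)<0$, so $\varphi$ is concave, and $D^2\varphi(x_0)\ne0$ since $n\ge2$. Then (H1) gives $F(D^2\varphi(x_0))>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:liouville}]
Let $\Phi$ and $\tilde\Phi$ be given by Proposition~\ref{prop:U} for $F$ and $\tilde F$. Like all solutions, they are of class $C^{1,\gamma}_{\mathrm{loc}}$.

If $u$ is as in Theorem~\ref{thm:liouville}, then $u(0)$ and $u(\infty)$ exist by Lemma~\ref{lem:ratio}. If they are equal, $u$ is constant by Lemma~\ref{lem:monotone}. Otherwise $u\in\cU(F)$ or $-u\in\cU(\tilde F)$, that is, $u=a\Phi+b$ or $u=-a\tilde\Phi+b$ with $a>0$. This proves Theorem~\ref{thm:liouville}.

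By \eqref{eq:scale},
\begin{equation}\label{eq:limits}
\big(\Phi(0),\Phi(\infty)\big)=
\begin{cases}
(+\infty,0)&\mbox{if }\alpha^*>0,\\
(+\infty,-\infty)&\mbox{if }\alpha^*=0,\\
(0,-\infty)&\mbox{if }\alpha^*<0,
\end{cases}
\end{equation}
and likewise for $\tilde\Phi$. So the functions $a\Phi+b$ obey the two bounds in Theorem~\ref{thm:main}, while each function $-a\tilde\Phi+b$ violates at least one of them. This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The touching argument also gives the bounds on $\alpha^*$ found in \cite{ASS}. Let $\xi:=\sign(\alpha^*)|x|^{-\alpha^*}$, or $\xi:=-\log|x|$ if $\alpha^*=0$. Up to a common positive factor, the eigenvalues of $D^2\xi$ are $\alpha^*+1,-1,\dots,-1$. By \eqref{eq:scale}, $\Phi$ is touched from above, and also from below, by a function of the form $a\xi+b$ with $a>0$. Hence (H1) yields
\begin{equation*}
\frac\lambda\Lambda(n-1)\le\alpha^*+1\le\frac\Lambda\lambda(n-1).
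\end{equation*}
\end{remark}

\section{Characterization of singularities}\label{sec:sing}

Let us say that $u$ \emph{peaks} at $\zeta$ if $u(\zeta)\in(-\infty,+\infty]$ exists and $u<u(\zeta)$ near $\zeta$. For example, the solution $\Phi$ peaks at $0$, and the solution $-\tilde\Phi$ peaks at $\infty$. The next lemma says that all solutions which peak at $\zeta$ behave alike there. The passage from the limit of a quotient to a bound on a difference is a standard comparison; see for instance \cite[Section 3]{Ga}.

\begin{lem}\label{lem:peak}
Let $u$ and $v$ be solutions near $\zeta$ which peak at $\zeta$. Then there exists $a\in(0,\infty)$ such that one of the following holds:
\begin{itemize}
\item[(a)] $u(\zeta)$ and $v(\zeta)$ are finite, and $(u-u(\zeta))/(v-v(\zeta))\to a$ at $\zeta$;
\item[(b)] $u(\zeta)=v(\zeta)=+\infty$, and $u-av$ is bounded near $\zeta$.
\end{itemize}
\end{lem}

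\begin{proof}
Choose a sphere $\Sigma=\partial B_r$ such that $u<u(\zeta)$ and $v<v(\zeta)$ on $\Sigma$ and in the region $\Omega$ between $\Sigma$ and $\zeta$, and such that $u$ and $v$ are solutions there.

Suppose that both limits are finite. We may take them to be zero. Choose $K>1$ with $Kv\le u\le v/K$ on $\Sigma$. By the maximum principle these inequalities hold in $\Omega$. The limit of $u/v$, which exists by Lemma~\ref{lem:ratio}, therefore lies in $[1/K,K]$. This is (a).

Otherwise we may assume, by symmetry, that $v(\zeta)=+\infty$. After adding a constant, $u$ is positive near $\zeta$, and $u/v\to a\in[0,\infty]$ by Lemma~\ref{lem:ratio}. If $a<a'<\infty$, then $u-a'v\to-\infty$ at $\zeta$, so $u-a'v\le\max_\Sigma(u-a'v)$ in $\Omega$. Letting $a'\downarrow a$, we find that
\begin{equation}\label{eq:peak}
u-av\le\max_\Sigma\,(u-av)\ \mbox{ in }\Omega,\quad\mbox{provided that } a<\infty.
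\end{equation}
For $a=0$ this would give $u(\zeta)\le\max_\Sigma u$, which is false. Hence $a>0$, and so $u(\zeta)=+\infty$. We may now repeat the argument with $u$ and $v$ exchanged. It shows that $a<\infty$ and that $v-u/a$ is bounded above in $\Omega$. Together with \eqref{eq:peak}, this is (b).
\end{proof}

\subsection{Singularities at the origin}

A barrier shows that only a peak can prevent a continuous solution from being a subsolution across the origin.

\begin{lem}\label{lem:removable}
Let $u\in C(B_1)$ be a solution in $B_1\setminus\{0\}$. If $u$ is not a subsolution in $B_1$, then $u$ peaks at $0$.
\end{lem}

\begin{proof}
Some $\varphi\in C^2$ touches $u$ from above at $0$ and satisfies $F(D^2\varphi(0))>0$. After adding a small multiple of $|x|^2$ to $\varphi$, we can find $r\in(0,1)$ such that $F(D^2\varphi)>0$ in $B_r$ and $u<\varphi$ on $\partial B_r$. Fix $\beta\in(0,1)$ with $\Lambda(1-\beta)\le\lambda(n-1)$. Let $\psi:=\varphi-\ep|x|^\beta$, where $\ep>0$ is so small that $u\le\psi$ on $\partial B_r$. The eigenvalues of $D^2(-|x|^\beta)$ are $\beta|x|^{\beta-2}$ times $1-\beta,-1,\dots,-1$, so (H1) gives
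\begin{equation*}
F(D^2\psi)\ge F(D^2\varphi)+\ep\beta|x|^{\beta-2}\big(\lambda(n-1)-\Lambda(1-\beta)\big)>0\quad\mbox{in } B_r\setminus\{0\}.
\end{equation*}
Thus $u-\psi$ has no local maximum in $B_r\setminus\{0\}$. Since $u(0)=\psi(0)$, it follows that $u\le\psi$ in $B_r$. As $\beta<1$, we conclude that $u(x)\le u(0)+C|x|-\ep|x|^\beta<u(0)$ for small $x\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The limit $u(0)$ exists by Lemma~\ref{lem:ratio}. If $u$ peaks at $0$, we apply Lemma~\ref{lem:peak} with $v=\Phi$, and by \eqref{eq:limits} we obtain (ii) or (iv). If $-u$ peaks at $0$, the same argument for $\tilde F$ gives (iii) or (v). If neither peaks, then $u(0)$ is finite, and Lemma~\ref{lem:removable}, applied to $(u,F)$ and to $(-u,\tilde F)$, gives (i).

Conversely, $u$ peaks in cases (ii) and (iv), $-u$ peaks in cases (iii) and (v), and by the strong maximum principle neither peaks in case (i). In view of the conditions on $\alpha^*$ and $\tilde\alpha^*$, the five cases are mutually exclusive.
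\end{proof}

\subsection{Singularities at infinity}

Here no further lemma is required.

\begin{proof}[Proof of Theorem~\ref{thm:infinity}]
The limit $u(\infty)$ exists by Lemma~\ref{lem:ratio}. Suppose that $u(\infty)>M_u(r)$ for some $r>1$. Then $u$ peaks at $\infty$: this is trivial if $u(\infty)=+\infty$, and otherwise it follows from the strong maximum principle outside $B_r$. Lemma~\ref{lem:peak} with $v=-\tilde\Phi$ now gives (iii) or (v). If $u(\infty)<m_u(r)$ for some $r>1$, the same argument for $-u$ and $\tilde F$ gives (ii) or (iv). The remaining possibility is (i).

The cases are again mutually exclusive, since $u$ peaks at $\infty$ in (iii) and (v), $-u$ does so in (ii) and (iv), and neither does in (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S.~N. Armstrong, B.~Sirakov and C.~K. Smart, \emph{Fundamental solutions of homogeneous fully nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 737--777. Theorem numbers refer to arXiv:0910.4002.

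\bibitem{ASS2} S.~N. Armstrong, B.~Sirakov and C.~K. Smart, \emph{Singular solutions of fully nonlinear elliptic equations and applications}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 345--394.

\bibitem{BQ} R.~Biswas and A.~Quaas, \emph{Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity}, arXiv:2611.07157 (2026).

\bibitem{Bo} M.~B\^ocher, \emph{Singular points of functions which satisfy partial differential equations of the elliptic type}, Bull. Amer. Math. Soc. \textbf{9} (1903), 455--465.

\bibitem{CC} L.~A. Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. \textbf{43}, Providence, RI, 1995.

\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

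\bibitem{CKLS} M.~G. Crandall, M.~Kocan, P.-L. Lions and A.~\'Swi\c{e}ch, \emph{Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations}, Electron. J. Differential Equations \textbf{1999}, no.~24.

\bibitem{FP} M.~Fraas and Y.~Pinchover, \emph{Positive Liouville theorems and asymptotic behavior for $p$-Laplacian type elliptic equations with a Fuchsian potential}, Confluentes Math. \textbf{3} (2011), 291--323.

\bibitem{Ga} N.~Garofalo, \emph{Uniqueness of the fundamental solution for quasilinear equations of $p$-Laplacian type on Carnot groups}, arXiv:2612.06665 (2026).

\bibitem{GS} D.~Gilbarg and J.~Serrin, \emph{On isolated singularities of solutions of second order elliptic differential equations}, J. Analyse Math. \textbf{4} (1955/56), 309--340.

\bibitem{KV} S.~Kichenassamy and L.~V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. \textbf{275} (1986), 599--615.

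\bibitem{La} D.~A. Labutin, \emph{Isolated singularities for fully nonlinear elliptic equations}, J. Differential Equations \textbf{177} (2001), 49--76.

\bibitem{LT} P.~Li and L.-F. Tam, \emph{Symmetric Green's functions on complete manifolds}, Amer. J. Math. \textbf{109} (1987), 1129--1154.

\bibitem{Pi} Y.~Pinchover, \emph{On positive Liouville theorems and asymptotic behavior of solutions of Fuchsian type elliptic operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11} (1994), 313--341.

\bibitem{Se} J.~Serrin, \emph{Isolated singularities of solutions of quasi-linear equations}, Acta Math. \textbf{113} (1965), 219--240.

\bibitem{To} P.~Tolksdorf, \emph{On the Dirichlet problem for quasilinear equations in domains with conical boundary points}, Comm. Partial Differential Equations \textbf{8} (1983), 773--817.

\end{thebibliography}

\end{document}
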